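\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[linktocpage]{hyperref}

\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{rem}[df]{Remark}
\newtheorem{lem}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ddb}{\partial\bar\partial}

\title[Weight domination for nilpotent Higgs bundles]{Weight domination for nilpotent Higgs bundles and the energy density on Hitchin fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an elliptic inequality for the operator norm of the exponential of a Higgs field. It gives (i) the sharp domination of every fundamental weight length, with rigidity, in the nilpotent cone and in the $n$-Fuchsian Hitchin fibers of a closed Riemann surface; (ii) a sharp vector-valued Schwarz lemma for nilpotent harmonic bundles and variations of Hodge structure. We also show that the underlying pointwise domination does not extend to all Hitchin fibers: the conjecture of Dai and Li that the Hitchin section maximizes the energy density in each fiber is false in every rank $n\geq3$.
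\end{abstract}

\maketitle

\section{Introduction}

We consider the norm of the automorphism $e^{\phi(\xi)}$ of a harmonic bundle as a function of the tangent vector $\xi$. Its logarithm turns out to be a subsolution of a linear elliptic equation in four real variables, and the corresponding function of a Fuchsian Higgs bundle is a solution. Comparing the two bounds the whole Cartan projection of parallel transport, whereas the curvature estimates of Li \cite{Li} and Dai--Li \cite{DL22} bound its Euclidean norm.

\subsection{Riemann surface}
Let $\Sigma$ be a closed Riemann surface of genus at least $2$ with canonical bundle $K$. By the work of Hitchin \cite{Hit87}, Donaldson \cite{Don}, Corlette \cite{Cor} and Simpson \cite{Sim88}, a polystable $SL(n,\C)$-Higgs bundle $(E,\phi)$ carries a harmonic metric and determines a representation $\rho:\pi_1(\Sigma)\to SL(n,\C)$. For $q\in H^0(\Sigma,K^2)$ put
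\[
(E_q,\phi_q)=\Big(K^{\frac12}\oplus K^{-\frac12},\begin{pmatrix}0&q\\1&0\end{pmatrix}\Big),\qquad S_q^N=\Sym^N(E_q,\phi_q).
\]
The representation $j_q$ of $(E_q,\phi_q)$ is Fuchsian, and $j_0$ uniformizes $\Sigma$. We write $l_{j_q}(\gamma)$ for the hyperbolic translation length of $j_q(\gamma)$.

Let $\mathcal P_n$ be the set of partitions of $n$ with the dominance order. For $\lambda\in\mathcal P_n$, let $\tau_\lambda$ be the representation of $SL(2,\C)$ whose irreducible summands have dimensions $\lambda_1\geq\lambda_2\geq\cdots$. Its weights are the numbers $\lambda_i+1-2s$ with $1\leq s\leq\lambda_i$. List them as $d_1\geq\cdots\geq d_n$ and set
\[
N_k=N_k(\lambda)=d_1+\cdots+d_k.
\]
For example, $N_k((n))=k(n-k)$.

\begin{df}
A Higgs bundle $(E,\phi)$ of rank $n$ is \emph{of type at most $(\lambda,q)$} in each of the following two cases:

(N) $q=0$ and $\phi$ is nilpotent of Jordan type at most $\lambda$;

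(F) $q\neq0$, all parts of $\lambda$ have the same parity, and away from the zeros of $q$ the Higgs field is pointwise conjugate to that of $\bigoplus_iS_q^{\lambda_i-1}$.
\end{df}

Let $l_\rho(\gamma)$ be the translation length of $\rho(\gamma)$ in $SL(n,\C)/SU(n)$. In case (N), Li \cite[Theorem 1.1]{Li} proved that $l_\rho\leq\alpha\, l_{\tau_\lambda\circ j_q}$ for some $\alpha<1$, unless
\begin{equation}\label{Model}
(E,\phi)\cong\bigoplus_i S_q^{\lambda_i-1}\otimes(V_i,0),
\end{equation}
where the sum runs over the distinct parts of $\lambda$ and $V_i$ is a polystable bundle of degree $0$ whose rank is the multiplicity of $\lambda_i$. Dai and Li \cite[Theorem 1.1]{DL22} proved the same for $\lambda=(n)$ and every $q$. The case $n=2$ is due to Deroin and Tholozan \cite{DT}.

The number $l_\rho(\gamma)$ is a multiple of the Euclidean norm of the Jordan projection $(x_1\geq\cdots\geq x_n)$ of $\rho(\gamma)$, the list of logarithms of the moduli of its eigenvalues. We dominate the Jordan projection itself. Define the \emph{$k$-th fundamental weight length} by $l^k_\rho(\gamma)=x_1+\cdots+x_k$, so that $l^k_{\tau_\lambda\circ j_q}=\frac12N_k\,l_{j_q}$.

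\begin{thm}\label{Main}(see Section \ref{Closed})
Let $(E,\phi)$ be a polystable $SL(n,\C)$-Higgs bundle over $\Sigma$ of type at most $(\lambda,q)$, with $\lambda\neq(1^n)$. For each $1\leq k\leq n-1$, exactly one of the following holds:

(a) there is a constant $\alpha<1$ such that $l^k_\rho\leq\alpha\cdot l^k_{\tau_\lambda\circ j_q}$;

(b) $\wedge^k(E,\phi)$ has a direct summand $S_q^{N_k}\otimes(V,0)$ with $V\neq0$ polystable of degree $0$, and $l^k_\rho=l^k_{\tau_\lambda\circ j_q}$.

Case (b) holds for all $k$ if and only if $(E,\phi)$ has the form \eqref{Model}. If $\lambda=(n)$, then (b) for one value of $k$ already implies \eqref{Model}.
\end{thm}

The Higgs bundles of type at most $((n),q)$ are exactly those in the Hitchin fiber of $S^{n-1}_q$, called an \emph{$n$-Fuchsian fiber}. For $q=0$ this is the nilpotent cone. So we obtain the following.

\begin{cor}\label{Fiber}
Let $(E,\phi)$ lie in the Hitchin fiber of $S_q^{n-1}$. Unless it is $S_q^{n-1}$ twisted by an $n$-torsion line bundle, there is $\alpha<1$ such that
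\[
l^k_\rho\leq\alpha\,\frac{k(n-k)}2\,l_{j_q}\qquad\text{for all }1\leq k\leq n-1.
\]
In particular the Hilbert length satisfies $x_1-x_n\leq\alpha(n-1)l_{j_q}$.
\end{cor}

\begin{rem}
(1) Theorem \ref{Main} gives domination for every permutation-invariant norm of the Jordan projection. It contains the length estimates of \cite{Li} and \cite{DL22} quoted above, including their strictness; see Remark \ref{Recover}. In the setting of Corollary \ref{Fiber}, those estimates yield $l^1_\rho\leq\sqrt{\frac{n+1}3}\cdot\frac{n-1}2\,l_{j_q}$. We remove the factor $\sqrt{(n+1)/3}$, and the remaining constant is attained.

(2) The parity condition in (F) is necessary. Away from the zeros of $q$, the Higgs field of $S^2_{q/4}$ is conjugate to that of $S_q^1\oplus S^0_q$. Their first weight lengths are $l_{j_{q/4}}$ and $\frac12l_{j_q}$, and on a given curve the former is larger when $q$ is small.

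(3) Barman and Gupta \cite{BG} prove domination results for another family, the bending deformations of a Hitchin representation, by a method based on positivity.
\end{rem}

\subsection{Complex manifolds and variations of Hodge structure}
In the nilpotent case the estimate is local. For a Hermitian endomorphism $S$, let $\omega_k(S)$ be the sum of its $k$ largest eigenvalues. Let $|\cdot|_M$ be the Kobayashi--Royden pseudometric of a complex manifold $M$, normalized to have curvature $-1$ on the disc.

\begin{thm}\label{Schwarz}(see Section \ref{Manifolds})
Let $(E,\phi,h)$ be a harmonic bundle over a complex manifold $M$ such that every $\phi(\xi)$ is nilpotent of Jordan type at most $\lambda$. Then
\[
\omega_k\big(\phi(\xi)+\phi(\xi)^*\big)\leq\tfrac12N_k(\lambda)\,|\xi|_M
\]
for all $k$ and $\xi$. The singular values $\sigma_1\geq\cdots\geq\sigma_n$ of flat parallel transport along a path of Kobayashi length $\ell$ satisfy $\sigma_1\cdots\sigma_k\leq e^{N_k(\lambda)\ell/2}$.
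\end{thm}

For a composition $\mathcal R=(r_1,\dots,r_m)$, let $\mathcal R^t$ be its conjugate partition in the sense of \cite{Li}. Its parts are the lengths of the maximal intervals in the sets $\{j:r_j\geq i\}$, $i\geq1$.

\begin{cor}\label{VHS}
Theorem \ref{Schwarz} holds with $\lambda=\mathcal R^t$ for every polarized complex variation of Hodge structure with Hodge numbers $\mathcal R$, and the constants are optimal for each $\mathcal R$. For a family of Calabi--Yau threefolds with $h^{2,1}=b\geq1$, they are $N_k=k+2$ for $1\leq k\leq b+1$.
\end{cor}

\begin{rem}
Over a hyperbolic curve of finite area, normalize Lyapunov exponents so that the uniformizing local system has exponents $\pm1$. Yu and Zhang \cite{YZ} bound the Lyapunov spectrum by the average of the ordered eigenvalues of $\phi(\xi)+\phi(\xi)^*$ over unit tangent vectors. Theorem \ref{Schwarz} bounds their integrand pointwise. In particular the sum of the $k$ largest exponents is at most $N_k(\lambda)$.
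\end{rem}

\subsection{General Hitchin fibers}
The proof of Corollary \ref{Fiber} is a pointwise comparison of harmonic maps with the one given by the Hitchin section. One would like such a comparison in every fiber. Dai and Li conjectured that in each Hitchin fiber the Hitchin section maximizes the energy density; see \cite{DL20} and \cite[Section 1.4]{DL22}. This is known for $n=2$ by \cite{DT} and for $n$-Fuchsian fibers by \cite{DL22}. We show that it fails in all higher ranks.

\begin{thm}\label{Counter}(see Section \ref{General})
For every closed Riemann surface $\Sigma$ of genus at least $2$ and every $n\geq3$, there are a stable $SL(n,\C)$-Higgs bundle with smooth spectral curve and a point of $\Sigma$ at which its energy density is strictly larger than that of the Hitchin section in the same fiber.
\end{thm}

\begin{rem}
(1) Hu \cite{Hu} recently disproved, for $n\geq3$, a different conjecture of Dai and Li, on monotonicity along the $\C^*$-flow. Those examples lie in the nilpotent cone, where the present conjecture holds.

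(2) Theorem \ref{Counter} is a pointwise statement. We do not decide whether the Hitchin section dominates the length spectrum, or the total energy, in a general fiber.
\end{rem}

\subsection*{Organization of the paper}
Section \ref{Inequalities} contains the differential inequality. We apply it to complex manifolds in Section \ref{Manifolds}, and to closed Riemann surfaces in Section \ref{Closed}, where we also treat the equality case. Section \ref{General} proves Theorem \ref{Counter} and uses from the earlier sections only the conventions of Section \ref{Conventions}.

\section{Differential inequalities}\label{Inequalities}

\subsection{Harmonic bundles}\label{Conventions}
Let $(E,\phi,h)$ be a harmonic bundle over a Riemann surface, with Chern connection $D$. In a coordinate $z$, write $\phi=A\,dz$. The Hitchin equation is
\begin{equation}\label{Hitchin}
D_{\bar z}D_z-D_zD_{\bar z}=[A,A^*],
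\end{equation}
and $D+\Phi$ is flat, where $\Phi=\phi+\phi^*$. If $dz(\xi)=s$, then $\phi(\xi)=sA$ and $\Phi(\xi)=sA+\bar sA^*$. We write $\|\cdot\|$ for the operator norm and $|\cdot|$ for the norm of $\langle X,Y\rangle=\tr(Y^*X)$. As $r\downarrow0$,
\begin{equation}\label{FirstOrder}
\log\|e^{r\phi(\xi)}\|^2=r\,\omega_1(\Phi(\xi))+O(r^2).
\end{equation}
The bundle $\wedge^kE$ is harmonic, and the largest eigenvalue of the endomorphism induced on it by $\Phi(\xi)$ is $\omega_k(\Phi(\xi))$. Differentiating the norm of a flat section of $\wedge^kE$ along a path $c$, we see that the singular values of parallel transport satisfy
\begin{equation}\label{Transport}
\log(\sigma_1\cdots\sigma_k)\leq\int\omega_k\big(\Phi(-\dot c)\big).
\end{equation}

We call a harmonic bundle \emph{real} if it has a $D$-parallel symmetric bilinear form $Q$ for which $\phi$ is symmetric, and local frames that are both $h$-unitary and $Q$-orthonormal. Such frames are called real. Higgs bundles in the Hitchin section are real \cite{Hit92}.

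We use the following facts about $E_q$ from \cite[Section 11]{Hit87}. Its harmonic metric is diagonal, and the entry $1$ of $\phi_q$ has strictly larger norm than the entry $q$. Thus $\phi_q$ is nowhere a normal matrix. The eigenvalues of $\Phi_q(\xi)$ are $\pm\frac12|\xi|_q$, where $|\cdot|_q$ is a hyperbolic metric on $\Sigma$ with holonomy $j_q$.

The characteristic polynomial of $S^N_q$ is
\[
\chi_N(y)=\prod_{i=0}^N\big(y-(N-2i)\sqrt q\big).
\]

\begin{lem}\label{Exterior}
If $(E,\phi)$ is of type at most $(\lambda,q)$, then the Higgs field of $\wedge^kE$ is annihilated by $\chi_{N_k}$.
\end{lem}
\begin{proof}
The highest weight of $\wedge^k\tau_\lambda$ is $N_k$. In case (N), a nilpotent matrix of Jordan type $\lambda$ therefore acts on $\wedge^k\C^n$ with vanishing $(N_k+1)$-st power. This passes to the closure of its orbit, which consists of the nilpotent matrices of Jordan type at most $\lambda$ \cite[Chapter 6]{CM}. In case (F), all weights of $\wedge^k\tau_\lambda$ have the parity of $N_k$. Where $q\neq0$, the induced Higgs field is then diagonalizable with eigenvalues among the roots of $\chi_{N_k}$. The identity extends by continuity.
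\end{proof}

\subsection{The largest singular value}
Let $g_1(z)$ be a local holomorphic automorphism of $E$ commuting with $A$. On an open subset of $\C^2$, consider
\begin{equation}\label{Family}
g(z,s)=g_1(z)e^{sA(z)},\qquad H=g^*g,\qquad U=\log\|g\|^2.
\end{equation}
We pull back $E$ and $D$ by $(z,s)\mapsto z$. For $c,\kappa\in\C$, put $Z=\partial_z+c\,\partial_s$ and
\[
L_{c,\kappa}f=\tfrac14f_{Z\bar Z}+(1+|\kappa|^2)f_{s\bar s}+2\operatorname{Re}(\kappa f_{ss}),
\]
where $f$ is real and $f_{Z\bar Z}=f_{z\bar z}+cf_{s\bar z}+\bar cf_{z\bar s}+|c|^2f_{s\bar s}$. This operator is elliptic when $|\kappa|\neq1$.

Fix a point $o$, and let $m$ be the multiplicity of the largest eigenvalue of $H(o)$. Let $F$ be the sum of the logarithms of the $m$ largest eigenvalues of $H$. Then $F$ is smooth near $o$, and $F/m\leq U$ with equality at $o$.

Multiplying $g$ by a constant, we may assume $\|g(o)\|=1$. At $o$, let $P$ be the orthogonal projection onto the top eigenspace of $H$, and let $R=H|_{\ker P}$, so that $0<R<1$. Let $G$ be $(1-R)^{-1}$ on $\ker P$ and $0$ on $\im P$. For an endomorphism $X$ set
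\[
x_X=(1-P)XP,\qquad y_X=(1-P)X^*P.
\]
Finally put $B=g^{-1}D_Zg$, $x=x_A$ and $y=y_A$.

\begin{prop}\label{Squares}
At the point $o$,
\[
L_{c,\kappa}F=\Big|G^{\frac12}\Big(\tfrac{1+R}2x+\bar\kappa y\Big)\Big|^2+\Big|G^{\frac12}R^{-\frac12}\Big(\tfrac{1+R}2y+\kappa Rx\Big)\Big|^2+\tfrac14\big|G^{\frac12}R^{\frac12}x_B\big|^2+\tfrac14\big|G^{\frac12}y_B\big|^2.
\]
\end{prop}
\begin{proof}
Near $o$ we have $F=\tr f(H)$, where $f=\log$ near $1$ and $f=0$ near the spectrum of $R$. With subscripts denoting covariant derivatives, the second variation formula for such a trace is
\begin{equation}\label{Perturb}
F_{ab}=\tr(PH_{ab})-\tr(PH_aPH_b)+\tr(PH_aGH_b)+\tr(PH_bGH_a).
\end{equation}
We have $H_s=HA$, $H_{\bar s}=A^*H$, $H_{s\bar s}=A^*HA$ and $H_{ss}=HA^2$. The terms involving $PAP$ cancel in \eqref{Perturb}. Using $R+GR^2=GR$ and $1+2GR=G(1+R)$ on $\ker P$, we get
\begin{equation}\label{sHessian}
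F_{s\bar s}=\langle GRx,x\rangle+\langle Gy,y\rangle,\qquad F_{ss}=\langle G(1+R)x,y\rangle.
\end{equation}
Since $g$ is holomorphic, $H_Z=HB$ and $H_{\bar Z}=B^*H$. By \eqref{Hitchin},
\[
D_{\bar Z}D_ZH=B^*HB+g^*[[A,A^*],g].
\]
Let $v\in\im P$. Then $Agv=gAv$ and $g^*A^*gv=A^*Hv=A^*v$. Hence
\begin{align*}
\langle g^*[[A,A^*],g]v,v\rangle&=|A^*gv|^2-|Agv|^2-|A^*v|^2+|Av|^2\\
&=\langle(H^{-1}-1)A^*v,A^*v\rangle+\langle(1-H)Av,Av\rangle.
\end{align*}
The other terms of \eqref{Perturb} are computed as for $F_{s\bar s}$, so
\begin{equation}\label{zHessian}
F_{Z\bar Z}=\langle GRx_B,x_B\rangle+\langle Gy_B,y_B\rangle+\langle(1-R)x,x\rangle+\langle(R^{-1}-1)y,y\rangle.
\end{equation}
Now decompose $x$ and $y$ along the eigenspaces of $R$. By \eqref{sHessian} and \eqref{zHessian}, the components for the eigenvalue $t$ contribute to $L_{c,\kappa}F$ the amount
\[
\frac1{1-t}\Big[\Big(\frac{(1+t)^2}{4t}+|\kappa|^2\Big)\big(t|x|^2+|y|^2\big)+2(1+t)\operatorname{Re}\big(\kappa\langle x,y\rangle\big)\Big].
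\]
The bracket equals $|\frac{1+t}2x+\bar\kappa y|^2+t^{-1}|\frac{1+t}2y+\kappa tx|^2$.
\end{proof}

\subsection{The Fuchsian solution}
Consider a real harmonic bundle of rank two whose Higgs field $A_0\,dz$ is trace-free and nowhere normal. Let $g_0(z,s)$ be a family of the form \eqref{Family} for this bundle, with determinant one, and put $U_0=\log\|g_0\|^2\geq0$. Where $U_0>0$ the singular values of $g_0$ are distinct, so $U_0$ is smooth, and $R$ is the scalar $t=e^{-2U_0}$.

\begin{lem}\label{Solution}
On $\{U_0>0\}$ we have $x\neq0$ and $y=\theta x$ for a smooth function $\theta$ with $|\theta|^2=t$. Put $\kappa=-(1+t)/(2\bar\theta)$. There is a smooth function $c$ such that $L=L_{c,\kappa}$ is elliptic and $LU_0=0$.
\end{lem}
\begin{proof}
Work in a real frame. The matrix $g_0$ commutes with the non-scalar matrix $A_0$, so it is a combination of $1$ and $A_0$. Hence $g_0$, $g_0A_0$ and $g_0B=D_Zg_0$ are symmetric matrices. By the Takagi factorization there is a unitary basis with $g_0v_i=\sigma_i\bar v_i$. If $g_0X$ is symmetric, then $v_2^Tg_0Xv_1=v_1^Tg_0Xv_2$, which reads
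\[
\sigma_2\langle Xv_1,v_2\rangle=\sigma_1\langle Xv_2,v_1\rangle.
\]
So $|y_X|^2=t|x_X|^2$ for $X=A_0$ and for $X=B$. If $x=0$, then $y=0$ and $A_0$ is normal, which is excluded. Since $x$ and $y$ lie in a line, this defines $\theta$.

We have $B=g_0^{-1}D_zg_0+cA_0$, so a unique $c$ gives $x_B=0$, and then $y_B=0$. The choice of $\kappa$ makes the first two squares in Proposition \ref{Squares} vanish. Finally $|\kappa|=\cosh U_0>1$.
\end{proof}

\begin{prop}\label{MaxPrinciple}
Let $U$ be the function \eqref{Family} for an arbitrary harmonic bundle, and let $\beta\in\mathbb R$. On $\{U_0>0\}$, the function $U-\beta U_0$ is constant near each of its local maxima.
\end{prop}
\begin{proof}
At every point $o$, the smooth function $F/m-\beta U_0$ touches $U-\beta U_0$ from below, and $L(F/m-\beta U_0)(o)\geq0$ by Proposition \ref{Squares} and Lemma \ref{Solution}. Calabi's form of the strong maximum principle \cite{Cal} states that a continuous function with such lower barriers, for an elliptic operator with continuous coefficients and no zeroth order term, is constant near a local maximum.
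\end{proof}

\section{Nilpotent Higgs bundles on complex manifolds}\label{Manifolds}

\begin{prop}\label{Disc}
If a harmonic bundle over the unit disc $\mathbb D$ satisfies $A^{N+1}=0$, then $\omega_1(\Phi(\xi))\leq\frac N2|\xi|_{\mathbb D}$.
\end{prop}
\begin{proof}
Fix $r<1$, and let $\|A\|\leq C_1$ on $\mathbb D_r=\{|z|<r\}$. On $\mathbb D_r$ take the rank two harmonic bundle that uniformizes it. Its Higgs field is nilpotent with $\|A_0\|=a=r/(r^2-|z|^2)\geq1$. Put $g=e^{sA}$ and $g_0=e^{sA_0}$ on $\mathbb D_r\times\C$. Then
\[
\|g\|\leq(1+C_1|s|)^N,\qquad\|g_0\|=\tfrac12\Big(a|s|+\sqrt{4+a^2|s|^2}\Big)\geq1+\tfrac12a|s|.
\]
So $U\leq NU_0$ where $a\geq2C_1$, and $U\leq NU_0+C_2$ everywhere. Also $U=U_0=0$ at $s=0$. For $\beta>N$ and $\epsilon>0$, the set $\{U-\beta U_0\geq\epsilon\}$ is therefore a compact subset of $\mathbb D_r\times\C^*$. If it were nonempty, the set of maxima of $U-\beta U_0$ would be nonempty, compact and, by Proposition \ref{MaxPrinciple}, open. This is impossible. Hence $U\leq NU_0$, and \eqref{FirstOrder} gives $\omega_1(sA+\bar sA^*)\leq Na|s|$. Let $r\to1$.
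\end{proof}

\begin{proof}[Proof of Theorem \ref{Schwarz}]
Pull back $\wedge^kE$ by a holomorphic map $\mathbb D\to M$, and apply Lemma \ref{Exterior} and Proposition \ref{Disc}. Taking the infimum over discs tangent to $\xi$ gives the first inequality. The second follows from \eqref{Transport}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{VHS}]
The Hodge metric is harmonic, and $\phi(\xi)$ maps each Hodge summand to the next. By \cite[Lemma 2.10(i)]{Li}, such a matrix has Jordan type at most $\mathcal R^t$. For optimality, take over $\mathbb D$ one symmetric power of the uniformizing variation for each interval in the definition of $\mathcal R^t$, placed in the degrees given by that interval. Their sum has Hodge numbers $\mathcal R$ and gives equality for all $k$. For $\mathcal R=(1,b,b,1)$ we have $\mathcal R^t=(4,2^{b-1})$, whose positive weights are $3$, once, and $1$, with multiplicity $b$.
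\end{proof}

\section{Higgs bundles on closed Riemann surfaces}\label{Closed}

\begin{thm}\label{Top}
Let $(E,\phi,h)$ be a harmonic bundle over $\Sigma$ with $\chi_N(\phi)=0$, where $N\geq1$. Then one of the following holds:

(a) there is $\alpha<1$ such that $\omega_1(\Phi(\xi))\leq\alpha\frac N2|\xi|_q$ for all $\xi$;

(b) $\omega_1(\Phi(\xi))=\frac N2|\xi|_q$ for all $\xi$, and $E$ has an orthogonal summand $S^N_q\otimes(V,0)$ with $V\neq0$ flat and unitary.
\end{thm}

\subsection{The estimate}
Let
\[
J=\{a+\phi_q(\xi):a\in\C,\ \xi\in T\Sigma,\ a^2-q(\xi,\xi)=1\}
\]
be the family of centralizers of $\phi_q$ in $SL(E_q)$. It is a smooth complex surface submersing onto $\Sigma$. Writing $\phi_q=A_0\,dz$ and multiplying a local holomorphic section of $J$ by $e^{sA_0}$, we obtain coordinates $(z,s)$ on $J$.

The function $U_0=\log\|g_0\|^2$, $g_0\in J$, is proper. It vanishes only at $g_0=\pm1$, since any other unitary $g_0$ would make $A_0$ normal. The quotient $J/\{\pm1\}$ has connected fibers. Hence its subset $\{U_0>0\}$, the complement of a complex curve, is connected.

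Write $E'=S^N_q$, with Higgs field $A'dz$. The matrix $A'$ has a cyclic vector at every point, so its commutant is a holomorphic bundle of algebras with fiber $\C[y]/(\chi_N)$. Since $\chi_N(A)=0$, the rule $A'\mapsto A$ defines a holomorphic homomorphism $\Theta$ from this bundle to $\operatorname{End}(E)$. For $g_0\in J$, put
\[
g'=\Sym^Ng_0,\qquad g=\Theta(g'),\qquad U=\log\|g\|^2.
\]
In the coordinates $(z,s)$, the family $g$ has the form \eqref{Family}. The function $U$ descends to $J/\{\pm1\}$ and vanishes where $U_0$ does. Since $\Sigma$ is compact, $\Theta$ is bounded, so $U\leq NU_0+C$.

For $\beta>N$, the function $U-\beta U_0$ tends to $-\infty$ at infinity. By Proposition \ref{MaxPrinciple} it has no positive maximum. Thus $U\leq NU_0$. By the same proposition, either $U\equiv NU_0$, or $U<NU_0$ on $\{U_0>0\}$.

In the latter case there is $0<\alpha<1$ with $U\leq\alpha NU_0$ on the compact set $\{U_0=1\}$. The same inequality holds on $\{U_0=0\}$, hence on $\{U_0\leq1\}$ by Proposition \ref{MaxPrinciple}. Taking $g_0=e^{r\phi_q(\xi)}$, for which $g=e^{r\phi(\xi)}$, we obtain (a) from \eqref{FirstOrder}.

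\subsection{The equality case}
Suppose that $U\equiv NU_0$. The first assertion of (b) follows from \eqref{FirstOrder}. Choose a coordinate ball $\Omega\subset\{U_0>0\}$ on which the multiplicity $m$ of the top eigenvalue of $H$ is constant. On $\Omega$ the projection $P$ is smooth and $F=mNU_0$. Thus $LF=0$, and all four squares in Proposition \ref{Squares} vanish. Let $t,\theta,\kappa,c$ be the functions of Lemma \ref{Solution}.

\emph{Step 1: equations for $P$.} The first two squares give $(\frac{1+R}2)^2x=|\kappa|^2Rx$. The function $(1+r)^2/4r$ is injective on $(0,1)$ and takes the value $|\kappa|^2$ at $r=t$. So
\[
Rx=tx,\qquad y=\theta x,\qquad x_B=y_B=0.
\]
Differentiate $HP=e^UP$, normalizing as before so that $e^U=1$ at the point considered. This gives $PH_aP=U_aP$ and $P_aP=GH_aP$ in every direction $a$. In particular
\[
PAP=U_sP,\qquad P_sP=\frac t{1-t}x,\qquad P_{\bar s}P=\frac\theta{1-t}x,\qquad P_ZP=P_{\bar Z}P=0.
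\]
Put $W=\theta^{-1}\partial_{\bar s}-\partial_s$. Then $(WP)P=x$, and $(\bar WP)P=0$ because $|\theta|^2=t$. Taking adjoints, we find $P(WP)=0$ and so $WP=x$. We conclude that
\begin{equation}\label{Equality}
AP=U_sP+WP,\qquad A^*P=U_{\bar s}P+\theta\,WP,\qquad D_ZP=D_{\bar Z}P=0.
\end{equation}
The bundle $E'$ has the same function $U$. So \eqref{Equality} also holds for $A'$ and the projection $P'$ onto the line spanned by $v_0^N$, where $v_0$ is the top singular vector of $g_0$.

\emph{Step 2: intertwiners.} We claim that for every word $X$ in $A$ and $A^*$ there is a function $f_X$ with $PXP=f_XP$, and that the same word $X'$ in $A'$ and $A'^*$ satisfies $P'X'P'=f_XP'$. This is clear for the empty word. Suppose it holds for $X$, which is independent of $s$. Applying $W$ to $PXP=f_XP$ and multiplying by $P$ on the left gives $PX(WP)=(Wf_X)P$. By \eqref{Equality} we can take
\[
f_{XA}=U_sf_X+Wf_X,\qquad f_{XA^*}=U_{\bar s}f_X+\theta\,Wf_X
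\]
for both bundles. The claim follows by induction.

Let $\mathcal I_z$ be the space of maps $T:E'_z\to E_z$ with $TA'=AT$ and $TA'^*=A^*T$. The matrices $A_0$ and $A_0^*$ have no common eigenvector, so they generate $sl(2,\C)$, and $E'_z$ is irreducible under $A'$ and $A'^*$. Take unit vectors $v\in\im P$ and $v_0^N\in\im P'$. By the claim, the rule $X'v_0^N\mapsto Xv$ preserves inner products, and so it defines an element of $\mathcal I_z$.

Conversely, each $T\in\mathcal I_z$ intertwines $g'^*g'$ with $g^*g$. These have the same top eigenvalue, so $TP'=PT$. Therefore $T\mapsto Tv_0^N$ is an isomorphism from $\mathcal I_z$ onto $\im P$. In particular $\mathcal I$ is a smooth subbundle of $\Hom(E',E)$ of rank $m$ over the projection of $\Omega$ to $\Sigma$.

\emph{Step 3: $\mathcal I$ is parallel.} Let $T$ be a local section of $\mathcal I$, and let $T_1$ be $D_zT$ or $D_{\bar z}T$. Differentiating $TP'=PT$ along $Z$ or $\bar Z$ and using \eqref{Equality}, we get
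\[
T_1v_0^N\in\im P=\mathcal I_z\,v_0^N.
\]
Fix $z$ and vary $s$. Since $x\neq0$ in Lemma \ref{Solution}, we have $WP'\neq0$, so the line of $v_0$ takes infinitely many values. Any $N+1$ of the corresponding vectors $v_0^N$ form a basis of $E'_z$. Thus $T_1$ takes values in the image of the evaluation map $E'_z\otimes\mathcal I_z\to E_z$, which is injective by Schur's lemma. In a basis of $\mathcal I_z$, each component of $T_1$ is an endomorphism of $E'_z$ with $N+2$ eigenvectors in general position, hence a scalar. So $T_1\in\mathcal I_z$.

The Higgs field of $\Hom(E',E)$ and its adjoint vanish on $\mathcal I$, so $\mathcal I$ is also invariant under the flat connection. Harmonic metrics are real analytic. Hence a local flat section of $\mathcal I$ extends to a flat section over the universal cover that still intertwines the Higgs fields and their adjoints. The flat sections with this property define a nonzero subbundle $V\subset\Hom(E',E)$ over $\Sigma$. On $V$ the flat connection equals $D$, so it is unitary. The evaluation map $E'\otimes V\to E$ is injective and parallel, and it intertwines the Higgs fields and their adjoints. Its image is the required summand. This proves Theorem \ref{Top}.\qed

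\subsection{Proof of Theorem \ref{Main}}
Since $\lambda\neq(1^n)$, we have $N_k\geq1$. By Lemma \ref{Exterior}, Theorem \ref{Top} applies to $\wedge^kE$ with $N=N_k$. Apply \eqref{Transport} to the closed geodesic of $|\cdot|_q$ representing $\gamma$. The spectral radius is at most the operator norm, so $l^k_\rho\leq\alpha\frac{N_k}2l_{j_q}$, with $\alpha<1$ in case (a) of Theorem \ref{Top} and $\alpha=1$ in case (b). In case (b), $\wedge^k\rho$ contains the tensor product of $\Sym^{N_k}j_q$ with a unitary representation, so equality holds. This proves the dichotomy.

If $(E,\phi)$ has the form \eqref{Model}, then (b) holds for all $k$. Conversely, if (b) holds for all $k$, then
\begin{equation}\label{Spectrum}
\Phi(\xi)\text{ has the eigenvalues }\tfrac12d_i|\xi|_q\text{ for all }\xi.
\end{equation}
We show by induction on the rank that \eqref{Spectrum} implies \eqref{Model} for every harmonic bundle of type at most $(\lambda,q)$. If $\lambda_1=1$, then $\phi=0$. Otherwise Theorem \ref{Top} splits off a summand $S_q^{\lambda_1-1}\otimes(V,0)$. By \eqref{Spectrum}, the rank of $V$ is at most the multiplicity of $\lambda_1$. Let $\lambda'$ be obtained from $\lambda$ by deleting that many parts equal to $\lambda_1$. The complementary summand is of type at most $(\lambda',q)$ and satisfies \eqref{Spectrum} for $\lambda'$, so the induction applies.

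Finally, let $\lambda=(n)$ and assume (b) for one $k$. At a point $z$, let $\mathfrak l\subset sl(E_z)$ be the complex Lie algebra generated by $A$ and $A^*$. Its action on the summand of $\wedge^kE_z$ gives a surjection $\mathfrak l\to sl(2,\C)$ with $A\mapsto A_0$ and $A^*\mapsto A_0^*$. Since $\mathfrak l$ is closed under adjoints, it is the direct sum of the kernel $\mathfrak k$ and an ideal $\mathfrak s\cong sl(2,\C)$.

Let $n_i$ be the dimensions of the irreducible $\mathfrak s$-summands of $E_z$. The highest weight in $\wedge^kE_z$ is the maximum of $\sum k_i(n_i-k_i)$ over $0\leq k_i\leq n_i$ with $\sum k_i=k$. If there are at least two summands, this is smaller than $k(n-k)$. But the weight $k(n-k)$ occurs. So $E_z$ is irreducible under $\mathfrak s$, and $\mathfrak k=0$ by Schur's lemma. Thus $\Phi(\xi)$ is the image of $\Phi_q(\xi)$ in the irreducible representation, and \eqref{Spectrum} holds.\qed

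\begin{rem}\label{Recover}
For $\gamma\neq1$, Theorem \ref{Main} says that $2(x_1,\dots,x_n)/l_{j_q}(\gamma)$ lies in the convex hull of the permutations of $d=(d_1,\dots,d_n)$. If (a) holds for some $k$, these vectors lie in a compact subset of the convex hull that contains no vertex. The Euclidean norm is strictly convex, so $l_\rho\leq\alpha' l_{\tau_\lambda\circ j_q}$ for some $\alpha'<1$.
\end{rem}

\begin{rem}
Let $\mathsf G$ be a simply connected complex semisimple group and $\tau:SL(2,\C)\to\mathsf G$ a homomorphism, with $\tau(-1)$ central if $q\neq0$. Suppose the Higgs field of a polystable $\mathsf G$-Higgs bundle lies pointwise in the closure of the adjoint orbit of $d\tau(\phi_q)$. The proof of Lemma \ref{Exterior} and Theorem \ref{Top} then apply to each fundamental representation. So every fundamental weight length is at most that of $\tau\circ j_q$.
\end{rem}

\section{The energy density on general Hitchin fibers}\label{General}

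The energy density is a fixed multiple of $|A|^2$. We construct a family of spectral curves for which the Hitchin section, rescaled at one point, converges to a harmonic bundle over $\C$ whose Higgs field is normal at the origin. In this section $c$ and $C$ denote positive constants.

\subsection{Local estimates}
The estimates in this subsection are variants of those of Simpson \cite{Sim90} and Mochizuki \cite{Moc}. We work in a coordinate $w$ and write $\ddb$ for $\partial_w\partial_{\bar w}$. Suppose $f\geq0$ satisfies $\ddb f\geq af^2-b$ on $|w|\leq r$, with $a>0$ and $b\geq0$. Comparison with $6r^2a^{-1}(r^2-|w|^2)^{-2}+\sqrt{b/a}$ gives
\begin{equation}\label{KO}
f(0)\leq\frac6{ar^2}+\sqrt{b/a}.
\end{equation}
If $B$ is a holomorphic endomorphism commuting with $A$, then \eqref{Hitchin} gives
\begin{equation}\label{Bochner}
\ddb|B|^2=|D_wB|^2+|[A^*,B]|^2.
\end{equation}
An $n\times n$ matrix $B$ with eigenvalues $\mu_i$ satisfies Henrici's inequality \cite{Hen}
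\begin{equation}\label{Henrici}
|[B,B^*]|\geq c_n\Big(|B|^2-\sum|\mu_i|^2\Big).
\end{equation}
Taking $B=A$ in these three formulas, we see that if the eigenvalues of $A$ are bounded by $M$ on a unit disc, then at its center
\begin{equation}\label{Simpson}
|A|\leq C(1+M).
\end{equation}

\begin{lem}\label{Projection}
Let $\chi$ be the characteristic polynomial of $A$, and let $\mu(w)$ be an everywhere simple eigenvalue with spectral projection $\pi$. Then $\nu=|\pi|^2-1=\frac12|\pi-\pi^*|^2$ satisfies
\[
\ddb\nu\geq\frac{|\chi'(\mu)|^2}{\|A-\mu\|^{2n-4}}\,\nu(1+\nu).
\]
\end{lem}
\begin{proof}
By \eqref{Bochner} it suffices to bound $|[A^*,\pi]|^2$ at a point, and we may assume $\mu=0$. Write $\pi=\langle\cdot,\ell\rangle v$ with $\langle v,\ell\rangle=1$, so that $|v|^2|\ell|^2=1+\nu$. Since $Av=0$, the maps $A^*\pi$ and $\pi A^*$ have orthogonal images. Hence $|[A^*,\pi]|^2\geq|v|^2|A\ell|^2$. We have $A\ell=A\ell'$, where $\ell'=\ell-\pi\ell$ lies in $\ker\pi$ and $|\ell'|^2=\nu|\ell|^2$. The determinant of $A|_{\ker\pi}$ has modulus $|\chi'(0)|$, so its least singular value is at least $|\chi'(0)|/\|A\|^{n-2}$.
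\end{proof}

\subsection{A sign attached to a real harmonic bundle}
Let $\mu$ be a continuous simple eigenvalue of a real harmonic bundle along the circle $|w|=2$. An eigenvector $e$ with $Q(e,e)=1$ returns to $\pm e$ around the circle. We call this the \emph{sign} of $\mu$. For any continuous nowhere zero eigenvector $e$ along the circle, the sign is $(-1)^d$, where $d$ is the winding number of $Q(e,e)$.

For a monic polynomial $\chi$ whose coefficients are holomorphic differentials, let $\mathcal H(\chi)$ be the Higgs bundle in the Hitchin section with characteristic polynomial $\chi$. If $\chi$ has nonzero trace, we mean the trace-free one with a scalar $1$-form added. Adding a scalar preserves the harmonic metric and changes $|A|^2$ by the same amount throughout a fiber. So traces do not affect the comparison in Theorem \ref{Counter}.

\begin{lem}\label{HitchinSign}
For $\mathcal H(\chi)$, restricted to a coordinate disc containing $|w|\leq2$, the sign of $\mu$ is $(-1)^d$, where $d$ is the winding number of $\chi'(\mu)$.
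\end{lem}
\begin{proof}
Recall from \cite{Hit92} that $\mathcal H(\chi)=\bigoplus_{i=1}^nK^{(n+1-2i)/2}$ with $Q$ antidiagonal. The subdiagonal entries of $A$ are nonzero constants, and the entries below them vanish. Let $e_1=dw^{(n-1)/2}$. Then $Q(e_1,A^ie_1)$ vanishes for $i<n-1$ and is a nonzero constant $c_0$ for $i=n-1$. Put $f(y)=\chi(y)/(y-\mu)$. The vector $e=f(A)e_1$ is a $\mu$-eigenvector, and
\[
Q(e,e)=Q(e_1,f(A)e)=f(\mu)Q(e_1,e)=c_0\chi'(\mu).\qedhere
\]
\end{proof}

On $|w|=2$, put $\sqrt{w^2-1}=w\sqrt{1-w^{-2}}$ and $\mu_\infty=-w-\sqrt{w^2-1}$. Both functions have winding number one, and $\mu_\infty$ is a root of $y^2+2wy+1$.

\begin{lem}\label{Plane}
Consider a real harmonic bundle of rank two over $\C$ with characteristic polynomial $y^2+2wy+1$. If the sign of $\mu_\infty$ is $+1$, then $|A(0)|^2=2$. If it is $-1$, then $|A(0)|^2>2$.
\end{lem}
\begin{proof}
Choose a holomorphic frame $l,l'$ of $Q$-isotropic vectors with $Q(l,l')=1$. It is $h$-orthogonal, with $|l|^2=\varrho$ and $|l'|^2=\varrho^{-1}$. The endomorphism $A+w$ is symmetric and trace-free, so
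\[
(A+w)l=al',\qquad(A+w)l'=bl,\qquad ab=w^2-1.
\]
The vector $e=bl-\sqrt{w^2-1}\,l'$ is a $\mu_\infty$-eigenvector, and $Q(e,e)=-2b\sqrt{w^2-1}$. So the sign is $+1$ exactly when $a$ and $b$ have one zero each.

Put $u=\log|a/b|-2\log\varrho$. Then $|A(0)|^2=2\cosh u(0)$, and away from $\pm1$ the Hitchin equation is
\[
\ddb u=4|w^2-1|\sinh u.
\]
Hence $\ddb u^2\geq|w^2-1|u^4$ there, and \eqref{KO} on unit discs shows that $u\to0$ at infinity.

Suppose the sign is $+1$. The logarithmic singularities of $u$ at $\pm1$ are opposite, so $\psi(w)=u(w)+u(-w)$ is smooth on $\C$. Away from $\pm1$, the function $\ddb\psi$ has the same sign as $\psi$. Since $\psi\to0$ at infinity, the maximum principle gives $\psi=0$. Thus $u(0)=0$.

Suppose the sign is $-1$. After exchanging $l$ and $l'$ if necessary, $u\to+\infty$ at both $\pm1$. The maximum principle gives $u\geq0$, and the strong maximum principle gives $u>0$.
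\end{proof}

\subsection{Proof of Theorem \ref{Counter}}
Choose holomorphic $1$-forms $p,\eta$ and a point $z_0$ such that $\eta(z_0)\neq0$ and $p$ has a simple zero at $z_0$. They exist because a ratio of two independent holomorphic $1$-forms is a local coordinate at a general point. After scaling $p$, there is a coordinate centered at $z_0$ with $\eta=dz$ and $p=(z+O(z^2))dz$. For large $t>0$, put
\[
\psi_t(y)=y^2+2t^2p\,y+t^2\eta^2,\qquad\chi_t(y)=y\,\psi_t(y)\prod_{k=1}^{n-3}(y-kt^2\eta).
\]
We compare $\mathcal H(\chi_t)$ with the polystable Higgs bundle
\[
\mathcal C_t=\mathcal H(\psi_t)\oplus\bigoplus_{k=0}^{n-3}(\mathcal O,kt^2\eta),
\]
which has the same characteristic polynomial and trivial determinant. In the coordinate $w=tz$,
\[
\chi_t=y\,(y^2+2p_t(w)y+1)\prod_{k=1}^{n-3}(y-kt),\qquad p_t(w)\to w,
\]
where the convergence is uniform on compact subsets of $\C$. All estimates below are uniform on such subsets as $t\to\infty$. Let $A_t\,dw$ be the Higgs field of $\mathcal H(\chi_t)$.

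\emph{Step 1: removing the large eigenvalues.} By \eqref{Simpson}, $|A_t|\leq Ct$. For $1\leq k\leq n-3$, let $\pi_k$ be the spectral projection of the eigenvalue $kt$, and let $\nu_k=|\pi_k|^2-1$. Since $|\chi_t'(kt)|\geq ct^{n-1}$, Lemma \ref{Projection} gives $\ddb\nu_k\geq ct^2\nu_k(1+\nu_k)$. By \eqref{KO}, $\nu_k$ is bounded. Comparison on unit discs with solutions of $\ddb f=ct^2f$ then gives $\nu_k\leq Ce^{-c't}$ for some $c'>0$.

Put $\Pi_t=1-\sum\pi_k$ and $B_t=A_t\Pi_t$. Up to an exponentially small error, $A_t^*=B_t^*+\sum kt\,\pi_k$. The $\pi_k$ commute with $A_t$ and annihilate $B_t$. It follows that
\begin{equation}\label{Decouple}
[A_t^*,B_t]=[B_t^*,B_t]+o(1),\qquad[A_t,A_t^*]=[B_t,B_t^*]+o(1),
\end{equation}
and
\begin{equation}\label{EnergySplit}
|A_t|^2=|B_t|^2+\sum_{k=1}^{n-3}k^2t^2+o(1).
\end{equation}
The eigenvalues of $B_t$ are bounded. So \eqref{Bochner}, \eqref{Henrici} and \eqref{Decouple} give $\ddb|B_t|^2\geq c|B_t|^4-C$, and $B_t$ is bounded by \eqref{KO}.

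\emph{Step 2: the limit.} By \eqref{Hitchin} and \eqref{Decouple}, the Chern connections are orthogonal connections with bounded curvature. Uhlenbeck's compactness theorem \cite{Uhl} gives a sequence $t\to\infty$ along which they converge, in suitable real frames, weakly in $W^{1,r}_{\rm loc}(\C)$ for a fixed $r>2$. The endomorphisms $B_t$ and $\Pi_t$ are bounded, symmetric and holomorphic. By elliptic estimates we may assume that they converge in $C^1_{\rm loc}$. By \eqref{Decouple} the limit solves the Hitchin equation with Higgs field $\lim B_t$, so it is smooth in a suitable gauge.

The limit of $\Pi_t$ is a holomorphic, symmetric, orthogonal projection commuting with the Higgs field. Its image is thus a real harmonic bundle of rank three over $\C$. The Higgs field $A_\infty$ of this bundle has characteristic polynomial $y(y^2+2wy+1)$, and $|B_t(0)|\to|A_\infty(0)|$.

\emph{Step 3: the limit splits.} The eigenvalue $0$ of $A_\infty$ is everywhere simple, and $\|A_\infty\|\leq C(1+|w|)$ by \eqref{Simpson}. For its projection, Lemma \ref{Projection} gives
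\[
\ddb\nu\geq c(1+|w|)^{-2}\nu(1+\nu).
\]
Applying \eqref{KO} on the discs with center $w$ and radius $|w|/2$ shows that $\nu$ is bounded. A bounded subharmonic function on $\C$ is constant, and the inequality then forces $\nu=0$. So the limit is the orthogonal sum of a line with zero Higgs field and a real harmonic bundle as in Lemma \ref{Plane}.

\emph{Step 4: the signs.} On $|w|=2$, let $\mu_t$ be the root of $\psi_t$ that tends to $\mu_\infty$. Its spectral projection converges uniformly on this circle, so its sign is preserved in the limit. For large $t$, the functions $\mu_t$ and $\psi_t'(\mu_t)=2(\mu_t+p_t)$ have winding number one, and $\mu_t-kt$ has winding number zero. Hence
\[
\chi_t'(\mu_t)=\mu_t\,\psi_t'(\mu_t)\prod_{k=1}^{n-3}(\mu_t-kt)
\]
has winding number two. By Lemma \ref{HitchinSign} the sign for $\mathcal H(\chi_t)$ is $+1$. By Lemma \ref{Plane} and \eqref{EnergySplit},
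\[
|A_t(0)|^2=2+\sum_{k=1}^{n-3}k^2t^2+o(1).
\]

By \eqref{Simpson} and the argument of Step 2, $\mathcal H(\psi_t)$ also converges along a subsequence to a real harmonic bundle as in Lemma \ref{Plane}. Its sign is $-1$, because $\psi_t'(\mu_t)$ has winding number one. So for some $\delta>0$, the squared norm of the Higgs field of $\mathcal C_t$ at $w=0$ is
\[
2+\delta+\sum_{k=1}^{n-3}k^2t^2+o(1).
\]
For large $t$ in the subsequence, $\mathcal C_t$ therefore has strictly larger energy density at $z_0$ than $\mathcal H(\chi_t)$. Subtracting the scalar part of both Higgs fields gives $SL(n,\C)$-Higgs bundles with the same property.

It remains to make the spectral curve smooth. The moduli space is irreducible, and harmonic bundles vary continuously over it up to unitary gauge equivalence \cite{Sim94}. So the energy density at $z_0$ is a continuous function on it, and the Higgs bundles with smooth spectral curve, which are stable, are dense. The Hitchin section is continuous as well. The strict inequality thus persists for some Higgs bundle with smooth spectral curve.\qed

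\begin{thebibliography}{99}

\bibitem{BG} P. Barman and S. Gupta, \emph{Entropy and domination for quasi-Hitchin representations}, arXiv:2608.27939.

\bibitem{Cal} E. Calabi, \emph{An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. 25 (1958), 45--56.

\bibitem{CM} D. Collingwood and W. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem{Cor} K. Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. 28 (1988), 361--382.

\bibitem{DL20} S. Dai and Q. Li, \emph{On cyclic Higgs bundles}, Math. Ann. 376 (2020), 1225--1260.

\bibitem{DL22} S. Dai and Q. Li, \emph{Domination results in $n$-Fuchsian fibers in the moduli space of Higgs bundles}, Proc. London Math. Soc. 124 (2022), 427--477; arXiv:2005.13960.

\bibitem{DT} B. Deroin and N. Tholozan, \emph{Dominating surface group representations by Fuchsian ones}, Int. Math. Res. Not. (2016), no. 13, 4145--4166.

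\bibitem{Don} S. Donaldson, \emph{Twisted harmonic maps and the self-duality equations}, Proc. London Math. Soc. 55 (1987), 127--131.

\bibitem{Hen} P. Henrici, \emph{Bounds for iterates, inverses, spectral variation and fields of values of non-normal matrices}, Numer. Math. 4 (1962), 24--40.

\bibitem{Hit87} N. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987), 59--126.

\bibitem{Hit92} N. Hitchin, \emph{Lie groups and Teichm\"uller space}, Topology 31 (1992), 449--473.

\bibitem{Hu} T. Hu, \emph{Pointwise energy monotonicity for stable Higgs bundles}, arXiv:2609.35278.

\bibitem{Li} Q. Li, \emph{Nilpotent Higgs bundles and the Hodge metric on the Calabi-Yau moduli}, arXiv:2005.13939.

\bibitem{Moc} T. Mochizuki, \emph{Asymptotic behaviour of certain families of harmonic bundles on Riemann surfaces}, J. Topol. 9 (2016), 1021--1073.

\bibitem{Sim88} C. Simpson, \emph{Constructing variations of Hodge structure using Yang-Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988), 867--918.

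\bibitem{Sim90} C. Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. 3 (1990), 713--770.

\bibitem{Sim94} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety II}, Publ. Math. IH\'ES 80 (1994), 5--79.

\bibitem{Uhl} K. Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. 83 (1982), 31--42.

\bibitem{YZ} F. Yu and J. Zhang, \emph{Lyapunov spectrum, Harder--Narasimhan filtration and thin monodromy}, arXiv:2611.06388.

\end{thebibliography}

\end{document}
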